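\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\bS{{\mathbb S}}
\def\one{{\mathbf 1}}
\def\om{\omega}
\def\vth{\vartheta}
\def\eps{\epsilon}
\def\lea{\lessapprox}
\def\I{{\mathcal I}}
\def\B{{\mathcal B}}

\begin{document}

\title[Sharp bounds for FIO-cone multipliers]{Sharp $L^p$-bounds for FIO-cone multipliers in three and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buschenhenke, Dendrinos, Ikromov and M\"uller proved an $L^4$-estimate for FIO-cone multipliers on $\R^3$ under a small mixed derivative condition, and conjectured an analogue on $L^{2(d-1)/(d-2)}(\R^d)$. We determine the optimal bound at this exponent, up to $R^\eps$, in every dimension and without that condition. In $\R^3$ we do so for every $p$, and we find the size of the mixed derivative at which their estimate ceases to hold. For $d\ge4$ the conjecture is false in general, but it is true when the angular scale on which the phase is linear is at most $R^{-3/4}$. This threshold is sharp. The upper bounds for $d\ge 4$ use the recent local smoothing and square function theorems for the cone.
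\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\ge3$ and $k:=d-2$. We write frequencies as
$$
\xi=(\xi',\xi_d)=\xi_d\,((1+u)\om,1),\qquad \om\in\bS^k,
$$
so that the forward light cone is $\{u=0\}$. For $R\gg1$ we put
$$
\Gamma_R:=\{\xi:\ |u|<1/R,\ 1/2<\xi_d<2\}.
$$
A bump function adapted to $\Gamma_R$ is called a cone multiplier. For $d=3$ its multiplier norm on $L^4$ is $O(R^\eps)$, by the work of Mockenhaupt \cite{Mo} and of Guth, Wang and Zhang \cite{GWZ}. In dimension $d$ the corresponding critical exponent is $p_d:=2(d-1)/(d-2)$.

Buschenhenke, Dendrinos, Ikromov and M\"uller \cite{BDIM} introduced the {\it FIO-cone multipliers}
\begin{equation}\label{T}
\widehat{Tf}=e^{-i\Phi}a_R\hat f,\qquad \Phi=\lambda\phi .
\end{equation}
Here $a_R$ is an amplitude adapted to $\Gamma_R$, the real $1$-homogeneous phase $\phi$ lies in one of their classes $\mathcal F^{\kappa_1,\kappa_2,\gamma}$, and $\lambda\ge R^\gamma$. Such a $\Phi$ is essentially linear on {\it L-boxes} of thickness $\rho_1$ and angular width $\rho_2$ (see Sections \ref{classes} and \ref{Lboxes}). A sector of $\Gamma_R$ of width $R^{-1/2}$ contains about
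$$
N:=(R\rho_1)^{-1}(R^{1/2}\rho_2)^{-k}
$$
L-boxes. Let $\beta$ bound the second derivative of $\Phi$ taken once in the normal and once in a tangential direction. The main theorem of \cite{BDIM} says that, for $d=3$,
\begin{equation}\label{old}
\|T\|_{L^{p_d}\to L^{p_d}}\le C_\eps R^\eps N^{1-2/p_d},
\end{equation}
provided that the {\it small mixed derivative condition}
\begin{equation}\tag{SMD}
\beta\lesssim \min\{1,(R\rho_2)^{-1}\}\,(\rho_1\rho_2)^{-1}
\end{equation}
holds. An extension to other cones in $\R^3$, again under (SMD), is given in \cite{BLMW}. In \cite{BDIM} an analogue on $L^{p_d}$ is conjectured for $d\ge4$. We take this to mean \eqref{old}, since $N^{1-2/p}$ is the bound for a single sector.

Our main result, Theorem \ref{main}, gives the optimal bound on $L^{p_d}$ for all $d,\rho_1,\rho_2$ and $\beta$. We state two cases of it here.

\begin{thm}\label{thm3}
Let $d=3$, and do not assume (SMD). Then
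$$
\|T\|_{L^4\to L^4}\le C_\eps R^\eps\,(N^2+\beta/R)^{1/4}.
$$
More generally, for $2\le p\le\infty$,
$$
\|T\|_{L^p\to L^p}\le C_\eps R^\eps\Big((N^2+\beta/R)^{\frac12-\frac1p}+R^{\frac12-\frac2p}N^{1-\frac2p}\Big).
$$
Up to $R^\eps$, this is sharp for all $p,\rho_1,\rho_2$ and $\beta$.
\end{thm}

So in $\R^3$ the threshold for \eqref{old} is $\beta\sim RN^2$. This exceeds the threshold $(R\rho_1\rho_2^2)^{-1}$ in (SMD) by the factor $(R\rho_1)^{-1}\ge1$. One can always enforce (SMD) by shrinking $\rho_2$, but then the same factor appears in front of $\beta/R$.

\begin{thm}\label{thmd}
Let $d\ge4$ and assume (SMD). Then, for $2\le p\le p_d$,
$$
\|T\|_{L^p\to L^p}\le C_\eps R^\eps\Big(N^2\max\{1,R^{3/2}\rho_2^2\}^{\lfloor (d-2)/2\rfloor}\Big)^{\frac12-\frac1p}.
$$
Up to $R^\eps$, this is sharp for all such $p$ and all $\rho_1,\rho_2$, even if $\beta=0$.
\end{thm}

Thus the conjectured estimate holds if $\rho_2\le R^{-3/4}$, and it fails if $\rho_2\ge R^{-3/4+\delta}$ for a fixed $\delta>0$.

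\medskip
\noindent{\bf Examples.} (a) Let $d=3$ and $\phi\in\mathcal F^{1,1/2,\gamma}$, so that $N=\lambda R^{-\gamma}$ and $\beta\lesssim R^{3/2}N$. Here (SMD) is automatic for $\lambda\ge R^{\gamma+1}$, while Theorem \ref{thm3} gives \eqref{old} for the whole class once $\lambda\ge R^{\gamma+1/2}$. Some restriction is necessary. With $\om=(\cos\varphi,\sin\varphi)$, the phase
$$
\phi=(4|\xi'|-3\xi_3)\sin2\varphi
$$
lies in $\mathcal F^{1,1/2,3/2}$. For $\lambda=R^{3/2}$ it has $N=1$ and $\|T\|_{L^4\to L^4}\gtrsim R^{1/8}$.

(b) Let $d=4$, $\lambda=R$ and $\phi=\xi_1\xi_2/\xi_3$ near $(0,0,1,1)$. This is a smooth phase with $\beta=0$ and $N=1$, and yet $\|T\|_{L^3\to L^3}\gtrsim R^{1/12}$. Hence no other power of $N$ would repair \eqref{old}.

\medskip
For $d\ge4$ and $p<2d/(d-2)$ our upper bounds rest on two recent preprints: OpenAI's local smoothing theorem \cite{OAI} (see also \cite{Wa}), and the square function estimate which Temur \cite{Te} deduced from that work. We use them as black boxes, in the form stated in Section \ref{inputs}. Theorem \ref{thm3} and all the lower bounds are independent of them. For $d\ge4$ we do not determine the sharp bound for all parameters in the range $p_d<p<2d/(d-2)$; see Remark \ref{open}.

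\subsection{On the proof strategy}
As in \cite{SSS,BDIM}, the kernel of $T$ lives near the image of $\nabla\Phi$. We count how many boxes of a given shape are needed to cover the part of this image which comes from a sector. For bounded $f$, this count bounds the $L^2$-averages of $Tf$ over such boxes. These averages are variants of the wave envelope averages of \cite{GWZ} and of the wave packet density of Gan, He, Li and Wu \cite{GHLW}. For $d=3$ we insert them into the level set estimate of Guth and Maldague \cite{GM}, much as they do for small cap decoupling.

For $d\ge4$ light rays can crowd into subspaces, as in the examples of Bourgain \cite{Bo} and Minicozzi and Sogge \cite{MS}. This produces the counterexamples. To show that nothing worse happens, we transport the square function of $Tf$ from a ball of radius $R$ along light rays, up to time $\min\{\rho_2^{-2},R^{3/2}\}$. At that time a Bourgain--Guth argument \cite{BG} gives the sharp bound; compare Zahl's work on unions of lines \cite{Za}. Local smoothing then carries this bound back to the ball.

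\medskip
\noindent{\bf Notation and conventions.} We write $X\lea Y$ if $X\le C_\eps R^\eps Y$ for all $\eps>0$. Constants never depend on $R,\rho_1,\rho_2,\beta$. We abbreviate $\|T\|_p:=\|T\|_{L^p\to L^p}$. Since $\|T\|_p=\|T\|_{p'}$, results are stated for $p\ge2$. Points of $\R^d$ are $x=(x',t)$, and $\Pi_\om$ is the orthogonal projection of $\R^{k+1}$ onto $\om^\perp$. The letters $\theta,\tau$ denote caps in $\bS^k$, and $c_0$ is a small constant.

\section{Classes of phase functions}\label{classes}

At $\xi\in\Gamma_R$ we use the direction $n=(\om,0)$ and the horizontal directions $(e,0)$, where $e\perp\om$ and $|e|=1$. In higher derivatives these directions are frozen at $\xi$. Let
\begin{equation}\label{param}
0<\rho_1\le R^{-1},\qquad 0<\rho_2\le R^{1/2}\rho_1,\qquad 0\le\beta\le(\rho_1\rho_2)^{-1}.
\end{equation}
In particular $\rho_2^2\le\rho_1$. Given constants $C_\alpha$, let $\mathcal P(\rho_1,\rho_2,\beta)$ consist of the smooth, real, $1$-homogeneous $\Phi$ such that, on $\Gamma_R$ and for all $e$,
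\begin{equation}\label{class}
|\partial_n^{\alpha_1}\partial_e^{\alpha_2}\Phi|\le C_\alpha\rho_1^{-\alpha_1}\rho_2^{-\alpha_2}\quad(|\alpha|\ge2),\qquad
|\partial_n\partial_e\Phi|\le C_{(1,1)}\beta .
\end{equation}
By polarization, the first bound also controls derivatives in several different horizontal directions. An amplitude $a_R\in C_0^\infty(\Gamma_R)$ is {\it admissible} if
$$
|\partial_n^{\alpha_1}\partial_e^{\alpha_2}\partial_\xi^{\alpha_3}a_R|\lesssim_\alpha R^{\alpha_1+\alpha_2/2},
$$
where $\partial_\xi$ is the derivative in the direction $\xi$.

\begin{remark}
The class $\mathcal F^{\kappa_1,\kappa_2,\gamma}$, where $\kappa_2\ge\frac12$ and $|\kappa_1-\kappa_2|\le\frac12$, is defined by
$|\partial_n^{\alpha_1}\partial_e^{\alpha_2}\phi|\lesssim R^{\alpha_1\kappa_1+\alpha_2\kappa_2-\gamma}$ for $|\alpha|\ge2$. The unit normal used in \cite{BDIM} is a combination of our $n$ and $\xi$, which makes no difference by Euler's identity. For $\lambda\ge R^\gamma$ put
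$$
\rho_1=\min\{(\lambda R^{2\kappa_1-\gamma})^{-1/2},R^{-1}\},\qquad \rho_2=(\lambda R^{2\kappa_2-\gamma})^{-1/2}.
$$
Then \eqref{param} and \eqref{class} hold for $\Phi=\lambda\phi$, with $\beta\sim\sup|\partial_n\partial_e\Phi|$. Our proofs of the upper bounds are unchanged if $u$ is restricted to a subinterval of $(-1/R,1/R)$. Hence the phases in \cite{BDIM} which are singular on the cone are covered too.
\end{remark}

We shall work with the normalized parameters
$$
\Lambda:=\rho_2^{-2},\quad A:=(R\rho_1)^{-2},\quad L:=\Lambda/R,\quad B:=\beta R^{-3/2},\quad K:=R^{1/2}/L.
$$
They satisfy
\begin{equation}\label{ABL}
1\le A\le L,\qquad B^2\le AL,\qquad N^2=AL^k,
\end{equation}
and (SMD) becomes $BK\lesssim A^{1/2}$.

\section{L-boxes and the main theorem}\label{Lboxes}

\subsection{Decomposition into L-boxes}
Cover $\Gamma_R$, with bounded overlap, by L-boxes
$$
\vth=\{\xi\in\Gamma_R:\ |u-u_\vth|\le\rho_1,\ |\om-\om_\vth|\le\rho_2\},
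$$
and let $\chi_\vth(u,\om)$ be an adapted partition of unity. Put $\xi_\vth:=((1+u_\vth)\om_\vth,1)$, $x_\vth:=\nabla\Phi(\xi_\vth)$ and
$$
\vth^*:=\{x:\ |x'\cdot\om_\vth|\le\rho_1^{-1},\ |\Pi_{\om_\vth}x'|\le\rho_2^{-1},\ |x\cdot\xi_\vth|\le1\}.
$$
Let $\|\cdot\|_\vth$ be the norm with unit ball $\vth^*$. For $d=3$ the following lemma is in \cite{BDIM}.

\begin{lemma}\label{kernel}
For every $\nu$, the inverse Fourier transform of $e^{-i\Phi}a_R\chi_\vth$ is bounded by $C_\nu|\vth^*|^{-1}(1+\|x-x_\vth\|_\vth)^{-\nu}$.
\end{lemma}

\begin{proof}
Write $\xi=\xi_d\,(\xi_\vth+(\rho_1y_1\om_\vth+\rho_2y',0))$ with $y'\perp\om_\vth$. Since $\rho_2^2\le\rho_1$, we have $|y|\lesssim1$ on $\vth$. For the same reason, at each point of $\vth$ the coordinate vectors of $y$ are bounded combinations of the vectors $\rho_1n$ and $\rho_2(e,0)$ at that point. Hence $\Phi(\xi)-x_\vth\cdot\xi=\xi_d\psi(y)$, where all derivatives of $\psi$ of order at least two are bounded. Also $\psi(0)=0$ and $\nabla\psi(0)=0$. So $e^{-i\xi_d\psi}a_R\chi_\vth$ has bounded derivatives in the linear coordinates $(\xi_dy,\xi_d)$, and we integrate by parts.
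\end{proof}

Let $\chi_\theta(\om)$ be a smooth partition of unity adapted to caps $\theta$ of width $\sim R^{-1/2}$, and let $T_\theta$ be the operator \eqref{T} with the admissible amplitude $a_R\chi_\theta$. Lemma \ref{kernel} and Plancherel's theorem give
\begin{equation}\label{trivial}
\|T_\theta\|_\infty\lesssim N,\qquad \|T\|_\infty\lesssim R^{k/2}N,\qquad \sum_\theta\|T_\theta f\|_2^2\lesssim\|f\|_2^2 .
\end{equation}

\subsection{The main result}
Put $j:=\lfloor k/2\rfloor$ and
$$
D(\delta):=\begin{cases}A+B\delta,&d=3,\\ A+\min\{B\delta,L\},&d\ge4.\end{cases}
$$
The quantity which replaces $N^2$ is
$$
M:=\begin{cases}L^kD(K),&K\le1,\\ L^kK^jD(K),&K\ge1,\ d\text{ odd},\\ L^kK^jD(1),&K\ge1,\ d\text{ even}.\end{cases}
$$
Always $M\ge N^2$. For $d=3$ we have $M=N^2+\beta/R$, and under (SMD) we have $M\sim N^2\max\{1,K\}^j$, where $K=R^{3/2}\rho_2^2$. Finally, let
$$
\B_p:=M^{\frac12-\frac1p}+R^{-\frac1p}(R^{k/2}N)^{1-\frac2p}.
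$$
The first term dominates for $p\le p_d$. So the following theorem contains Theorems \ref{thm3} and \ref{thmd}.

\begin{thm}\label{main}
Let $d\ge3$ and $2\le p\le\infty$, and assume \eqref{param}.

(i) Suppose that $d=3$, or $p\le p_d$, or $p\ge2d/(d-2)$, or $M\lesssim N^2$. Then
$$
\|T\|_p\le C_\eps R^\eps\,\B_p
$$
for every $\eps>0$, every $\Phi\in\mathcal P(\rho_1,\rho_2,\beta)$ and every admissible $a_R$.

(ii) In all cases there are $\Phi\in\mathcal P(\rho_1,\rho_2,\beta)$ and an admissible $a_R$, with constants depending only on $d$, such that $\|T\|_p\gtrsim\B_p$.
\end{thm}

\begin{remark}\label{open}
We expect (i) to hold also if $d\ge4$, $p_d<p<2d/(d-2)$ and $M\gg N^2$. In that case we only have the bound obtained by interpolation.
\end{remark}

\section{Preparatory steps}

\subsection{The variation of $\nabla\Phi$}
We use the boxes
\begin{align*}
P_\om(b,c)&:=\{y\in\R^{k+1}:\ |\Pi_\om y|\le bR^{1/2},\ |y\cdot\om|\le c\},\\
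Q_\om(a,b,c)&:=\{(x',t):\ |t|\le aR,\ x'+t\om\in P_\om(b,c)\}.
\end{align*}
If $|\om-\tilde\om|\le\ell R^{-1/2}$ and $c\le aR$, then writing $x'=\Pi_\om x'+(x'\cdot\om)\om$ shows that
\begin{equation}\label{frames}
Q_\om(a,b,c)\subset Q_{\tilde\om}(a,\ b+2\ell a,\ c+\ell b+2\ell^2a).
\end{equation}

Let $X(u,\om):=\nabla\Phi((1+u)\om,1)$. By homogeneity $\Phi''(\xi)\xi=0$. Pairing $\partial_uX=\Phi''n$ with $n$, with $(e,0)$ and with $\xi$, we find
\begin{equation}\label{du}
R^{-1}\partial_uX(u,\om)\in C\,Q_\om(A,B,A).
\end{equation}
The next lemma treats the angular variation. Its last assertion is the reason why $D$ is truncated for $d\ge4$.

\begin{lemma}\label{angular}
Fix $u$ and $\om_0$, and define $\kappa(\om)\in\R$ and $Y(\om)\in\R^{k+1}$ by
$$
X(u,\om)-X(u,\om_0)=(Y-\kappa\om,\ (1+u)\kappa).
$$
Then, for unit vectors $e\perp\om$,
\begin{equation}\label{dY}
\partial_eY\perp\om,\qquad\partial_e\kappa=O(\beta),\qquad \partial_eY=\kappa e+O(\Lambda).
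\end{equation}
If $d\ge4$, then moreover $|\kappa|\lesssim\Lambda\log R$.
\end{lemma}

\begin{proof}
Differentiation along the sphere gives
$$
(1+u)\Phi''\,(e,0)=\big(\partial_eY-\kappa e-(\partial_e\kappa)\om,\ (1+u)\partial_e\kappa\big).
$$
Pairing with $\xi$, with $n$ and with horizontal vectors yields \eqref{dY}.

Let $k\ge2$. After a rotation, use the chart $\om=(v,\sqrt{1-|v|^2})$, $|v|\le1/2$. There $\partial_iY_l=\kappa\delta_{il}+O(\Lambda)$ for $i,l\le k$. Let $\psi$ be smooth and supported in the unit ball, and put $\psi_s=s^{-k}\psi(\cdot/s)$ for $s\le1/4$. Given $i$, choose $l\ne i$. On $|v|\le1/4$,
\begin{align*}
\partial_i(\kappa*\psi_s)&=\partial_lY_l*\partial_i\psi_s+O(\Lambda/s)\\
&=\partial_iY_l*\partial_l\psi_s+O(\Lambda/s)=O(\Lambda/s).
\end{align*}
Since $\partial_s\psi_s=-\sum_i\partial_i[(v_i\psi)_s]$, this also gives $\partial_s(\kappa*\psi_s)=O(\Lambda/s)$. Now take $\int\psi=1$. Then $|\kappa-\kappa*\psi_{1/R}|\lesssim\beta/R\le\Lambda$. Integrating in $s$, we see that $\kappa$ is within $O(\Lambda\log R)$ of the $O(\Lambda)$-Lipschitz function $\kappa*\psi_{1/4}$. Finitely many such charts cover the sphere, and $\kappa(\om_0)=0$.
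\end{proof}

\subsection{A density estimate}
Let $\tau$ be a cap of diameter $O(\ell R^{-1/2})$ with center $\om_\tau$, and let
\begin{equation}\label{range}
1\le\ell\le b\le\min\{L\ell,R^{1/2}\},\qquad W:=Q_{\om_\tau}(1,b,\ell b).
\end{equation}
The following count takes the place of the bounds for the variation of $\nabla\Phi$ which are derived from (SMD) in \cite{BDIM}.

\begin{lemma}\label{cover}
The set $Z:=\bigcup_{\om_\vth\in\tau}(x_\vth+R^\eps\vth^*)$ is covered by at most $C_\eps R^{2d\eps}D(b/L)(L\ell/b)^k$ translates of $W$.
\end{lemma}

\begin{proof}
We suppress dilations by $R^\eps$ and by $\log R$, each of which costs at most $C_\eps R^{d\eps}$ in the counts below. By \eqref{frames}, $Q_\om(1,b,\ell b)\subset CW$ for $\om\in\tau$.

{\it Case I: $b\le L^{1/2}$.} There are $O(A^{1/2}(L^{1/2}\ell)^k)$ L-boxes. Each $\vth^*$ is covered by $O(A^{1/2}(L^{1/2}/b)^k)$ translates of $Q_{\om_\vth}(1,b,1)$. The product is $O(A(L\ell/b)^k)$.

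{\it Case II: $b>L^{1/2}$.} Put $\delta:=b/L$ if $d\ge4$, and $\delta:=\min\{b/L,L/B\}$ if $d=3$. Let $a:=A^{1/2}+\min\{B\delta,L\}$. By \eqref{ABL} and \eqref{range},
$$
\delta\le\ell,\qquad a\lesssim\min\{b,L\},\qquad a\delta\lesssim b.
$$
Cover $\tau$ by $O((\ell/\delta)^k)$ caps of radius $\delta R^{-1/2}$, and the range of $u$ by intervals of length $R^{-1}\min\{1,b/B,a/A\}$. Consider one of the resulting cells, with center $(u_0,\om_0)$, and put $Q:=Q_{\om_0}(a,b,\ell b)$.

On this cell, \eqref{du} gives $X(u,\om_0)-X(u_0,\om_0)\in CQ$. In Lemma \ref{angular} we have $|\kappa|\lesssim B\delta R$. Hence $|\kappa|\lesssim aR\log R\lesssim\Lambda\log R$, by the choice of $\delta$ if $d=3$ and by the last assertion of that lemma if $d\ge4$. Integrating \eqref{dY} along the arc from $\om_0$ to $\om$ gives
\begin{gather*}
|Y|+|\kappa||\om-\om_0|\lesssim L\delta R^{1/2}\log R,\\
|Y\cdot\om_0|+|\kappa|(1-\om\cdot\om_0)+|u\kappa|\lesssim(L\delta^2+a)\log R.
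\end{gather*}
Thus $X(u,\om)-X(u,\om_0)\in C(\log R)Q$. If $(u_\vth,\om_\vth)$ lies in the cell, then \eqref{frames} also gives $\vth^*\subset CQ_{\om_\vth}(A^{1/2},b,b)\subset CQ$. So the cell contributes $O(a)$ translates of $W$.

Since $aB/b\le B(A/L)^{1/2}+B^2/L\le2A$, the total is at most a constant times
$$
(\ell/\delta)^k\,a\,(1+B/b+A/a)\lesssim(\ell/\delta)^k\,(A+\min\{B\delta,L\}).
$$
This is the claim if $\delta=b/L$. Otherwise $k=1$ and $\delta=L/B$, and the total is $O(B\ell)$, which again suffices.
\end{proof}

\begin{prop}\label{density}
Let $|f|\le1$ and $G_\theta:=|T_\theta f|^2$. For all $\tau,\ell,b$ as in \eqref{range} and all $x$,
\begin{equation}\label{dens}
\frac1{|W|}\int_{x+W}\sum_{\theta\subset\tau}G_\theta\lea D(b/L)\,(L\ell/b)^k.
\end{equation}
\end{prop}

\begin{proof}
Let $Z$ be the set from Lemma \ref{cover} for a fixed enlargement of $\tau$. By Lemma \ref{kernel}, on $x+W$ we have
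$T_\theta f=T_\theta(f\one_{x+W-Z})+O_\eps(R^{-d}N)$.
By \eqref{trivial}, the left side of \eqref{dens} is therefore $O_\eps(|W-Z|/|W|+R^{-d}N^2)$. Now use Lemma \ref{cover} and $R^{-d}N^2\le A(L\ell/b)^k$.
\end{proof}

\subsection{Reductions}\label{reductions}
For $p\ge2d/(d-2)$, the decoupling theorem for the cone \cite{BD} gives
$$
\|Tf\|_p\lea R^{\frac k4-\frac d{2p}}\Big(\sum_\theta\|T_\theta f\|_p^2\Big)^{1/2}.
$$
Interpolation in \eqref{trivial} gives $(\sum_\theta\|T_\theta f\|_p^p)^{1/p}\lesssim N^{1-2/p}\|f\|_p$. With H\"older's inequality, this proves Theorem \ref{main}(i) in this range.

The case $p=p_d$ implies the range $p\le p_d$, by interpolation with $L^2$. If $M\lesssim N^2$, it also implies the range $p\ge p_d$, by interpolation with $L^\infty$. We are left with $4\le p\le6$ for $d=3$, and with $p=p_d$ for $d\ge4$.

In these cases it suffices to prove, for sets $E$ of finite measure, that
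\begin{equation}\label{rwt}
\alpha^p\,|\{|T\one_E|>\alpha\}|\lea\B_p^p\,|E|\qquad(\alpha>0).
\end{equation}
Indeed, put $C_q:=\|T\|_q/N^{1-2/q}$, so that $C_2\lesssim1$ and $C_\infty\lesssim R^{k/2}$. Since $\B_p\ge N^{1-2/p}$, Marcinkiewicz interpolation gives $C_q\lea_q\B_p/N^{1-2/p}$ for $2<q<p$. Now apply the Riesz--Thorin theorem between $q$ and $\infty$, with $q$ close to $p$.

\section{The proof of Theorem \ref{main}(i) for $d=3$}

For a dyadic $s\in[R^{-1/2},1]$ and a cap $\tau$ of width $s$, put $\ell=sR^{1/2}$. Let $U$ run through a tiling of $\R^3$ by translates of a box comparable to $Q_{\om_\tau}(1,\ell,\ell^2)$, and let $w_U$ be the usual decaying weight adapted to $U$. If $\hat g$ is supported in $\Gamma_R$, put
$$
e_U:=|U|^{-1}\int\sum_{\theta\subset\tau}|g_\theta|^2w_U,
$$
where $g_\theta$ is the Fourier projection to the sector over $\theta$. Guth and Maldague \cite[Theorem 2]{GM} proved that
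\begin{equation}\label{GM}
\alpha^4|\{|g|>\alpha\}|\le C_\eps R^\eps\sum_s\sum_\tau\ \sum_{U:\ C_\eps R^\eps e_U\ge\alpha^2s^2}|U|\,e_U^2 .
\end{equation}

We apply this to $g=T\one_E$. Choose the $\chi_\theta$ supported in arcs of length $c_0R^{-1/2}$. Split them into $O(1)$ families, such that the supports in each family lie in distinct arcs of a suitably rotated copy of the partition used in \eqref{GM}. Treating each family separately, we may assume that $g_\theta=T_\theta\one_E$.

Put $M_0:=\beta/R$. Proposition \ref{density} with $b=\ell$ gives
$$
e_U\lea AL+B\ell=N^2+sM_0.
$$
Also $\sum_\tau\sum_U|U|e_U\lesssim|E|$ for each $s$. If a scale with $sM_0\ge N^2$ contributes to \eqref{GM}, then $\alpha^2s^2\lea sM_0$, that is, $s\lea M_0/\alpha^2$. Therefore
$$
\alpha^4|\{|g|>\alpha\}|\lea\big(N^2+\min\{M_0,M_0^2/\alpha^2\}\big)|E|.
$$
By \eqref{trivial} we may assume $\alpha\lesssim R^{1/2}N$. For $4\le p\le6$ we then have
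$$
\alpha^{p-4}N^2\lesssim R^{p/2-2}N^{p-2},\qquad \alpha^{p-4}\min\{M_0,M_0^2/\alpha^2\}\le M_0^{p/2-1}.
$$
This proves \eqref{rwt}.\qed

\section{The proof of Theorem \ref{main}(i) for $d\ge4$}

In this section $k\ge2$, $p=p_d$ and $r:=p/2=1+1/k$.

\subsection{Three known estimates}\label{inputs}
The local smoothing theorem \cite[Theorem 1.2]{OAI}, rescaled and summed over dyadic time intervals, states the following. If $g$ is a function on $\R^{k+1}$ with Fourier support in $\{1/2\le|\zeta|\le2\}$, then
\begin{equation}\label{LS}
\int_{|t|\le S}\|e^{it\sqrt{-\Delta}}g\|_p^p\,dt\le C_\eps S^{1+\eps}\|g\|_p^p\qquad(S\ge1).
\end{equation}
The square function estimate \cite[Theorem 1]{Te} states that
\begin{equation}\label{SQ}
\Big\|\sum_\theta g_\theta\Big\|_p^p\lea\int\Big(\sum_\theta|g_\theta|^2\Big)^r
\end{equation}
if $\hat g_\theta$ is supported in the part of $\Gamma_R$ over a fixed enlargement of $\theta$.

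We also use the $m$-linear Kakeya inequality \cite{BCT,Gu} in the form \cite[Theorem 1]{CV}. Let $2\le m\le d$. For $i=1,\dots,m$ let $\nu_i$ be a positive measure on a set of tubes $\mathcal T\subset\R^d$ of radius $\varrho$. If the wedge product of the directions of any $m$ tubes, one from each set, has length at least $c>0$, then
\begin{equation}\label{MK}
\int\prod_{i=1}^m\Big(\int\one_{\mathcal T}\,d\nu_i(\mathcal T)\Big)^{\frac1{m-1}}\lesssim_c\varrho^d\prod_{i=1}^m\|\nu_i\|^{\frac1{m-1}} .
\end{equation}

Local smoothing enters only through the following Nikodym-type estimate. Its derivation is standard (cf.\ \cite{Wo}).

\begin{lemma}\label{nik}
Let $\nu\ge0$ be a function on $\R^{k+1}\times\bS^k$, and let $F(x',t)=\int\nu(x'+t\om,\om)\,d\om$. For all $t_0$ and $S\ge1$,
$$
\int_{|t-t_0|\le S}\int\Big(\int_{|z|\le1}F(x'+z,t)\,dz\Big)^rdx'dt\le C_\eps S^{1+\eps}\int F(x',t_0)^r\,dx'.
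$$
\end{lemma}

\begin{proof}
We may take $t_0=0$. Let $\hat\psi\ge0$ be a bump function supported in $B(0,c_0)$, and put $g_{y,\om}(x')=\nu(y,\om)^{1/2}e^{ix'\cdot\om}\psi(x'/S-y)$. Then
$|e^{it\sqrt{-\Delta}}g_{y,\om}(x')|^2\gtrsim\nu(y,\om)$ if $|t|\le S^2$ and $|(x'+t\om)/S-y|\le1$. Moreover
$$
\iint|g_{y,\om}(Sx')|^2\,dy\,d\om=\big(|\psi|^2*F(\cdot,0)\big)(x').
$$
Apply the $L^2(dy\,d\om)$-valued extension of \eqref{LS} on $|t|\le S^2$, and rescale $(x',t)$ by $S$.
\end{proof}

\subsection{Transport along light rays}
We may assume that $a_R$ is supported over a small patch of the sphere, and that the caps $\theta$ form a grid of cubes of side $R^{-1/2}$ in a fixed chart. Let $\theta^*:=Q_{\om_\theta}(1,1,1)$. By \eqref{SQ}, the estimate \eqref{rwt} follows from the next proposition.

\begin{prop}\label{kakeya}
Suppose that the integrable functions $G_\theta\ge0$ satisfy \eqref{dens} for all $x$ and all $\tau,\ell,b$ as in \eqref{range}. Then $G:=\sum_\theta G_\theta*|\theta^*|^{-1}\one_{\theta^*}$ satisfies
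$$
\int G^r\lea M^{r-1}\sum_\theta\|G_\theta\|_1 .
$$
\end{prop}

Indeed, for $g_\theta=T_\theta\one_E$ a reproducing formula gives
$$
|g_\theta|^2\lesssim\sum_{l\in\Z^d}(1+|l|)^{-10d}\,|g_\theta(\cdot-z_{\theta,l})|^2*|\theta^*|^{-1}\one_{\theta^*},
$$
with $z_{\theta,l}\in C|l|\theta^*$. As $\theta^*\subset CW$ for $\theta\subset\tau$, the functions $(1+|l|)^{-d}|g_\theta(\cdot-z_{\theta,l})|^2$ satisfy \eqref{dens}. We apply Proposition \ref{kakeya} to them, and sum in $l$ using \eqref{trivial}.

The rest of this section proves the proposition. Since $\theta^*\subset B(0,CR)$, we may assume that all $G_\theta$ are supported in one ball of radius $R$, centered at $0$. With a large constant $C_1$, put
$$
h_\theta(y):=|\theta^*|^{-1}\int G_\theta(x',t)\,\one_{C_1P_{\om_\theta}(1,1)}(y-x'-t\om_\theta)\,dx'dt
$$
and
$$
F_\theta(x',t):=|\theta|^{-1}\int_\theta h_\theta(x'+t\om)\,d\om .
$$
We write $h_\tau,F_\tau$ for the sums over $\theta\subset\tau$, and $h,F$ for the full sums. The $h_\theta$ are continuous and supported in $B(0,CR)$, and
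\begin{equation}\label{mass}
\|F(\cdot,t)\|_1=\|h\|_1\sim R^{-1}\sum_\theta\|G_\theta\|_1 .
\end{equation}
If $|t|\le2R$ and $\om\in\tau$, then $t(\om-\om_\tau)\in CP_{\om_\tau}(\ell,\ell^2)$. This has two consequences. First,
\begin{equation}\label{major}
G(x',t)\le\one_{\{|t|\le2R\}}\inf_{|z|\le1}F(x'+z,t).
\end{equation}
Second, by \eqref{dens}, every translate $P$ of $P_{\om_\tau}(b,\ell b)$ satisfies
\begin{equation}\label{hdens}
|P|^{-1}\int_Ph_\tau\lea D(b/L)(L\ell/b)^k.
\end{equation}
The case $\ell=b=1$ of \eqref{dens} also gives $\|h_\theta\|_\infty\lea D(1/L)L^k$.

We shall estimate $F$ at times $t\sim\Lambda_0$, where
$$
L_0:=\min\{L,R^{1/2}\},\qquad\Lambda_0:=L_0R,\qquad D_0:=D(L_0/L)(L/L_0)^k .
$$
If $k\ge3$, let $m:=j+3$, $q:=m/(m-1)$ and $w:=\one_{[1,2]}$. If $k=2$, let $q:=2$ and $w:=|\chi|^2$, where $\chi$ is a Schwartz function with $\operatorname{supp}\hat\chi\subset[-1,1]$, $\chi(0)=0$ and $|\chi|\ge1$ on $[1,2]$. In both cases $r\le q\le2$. Put
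$$
\I(\tau):=\iint F_\tau(x',\Lambda_0t)^q\,w(t)\,dx'dt .
$$

Let $\tau$ be a cube of side $s=\ell R^{-1/2}\le c_0$. Let $S_\tau$ be the linear map which multiplies $\om_\tau^\perp$ by $s$ and $\om_\tau$ by $s^2$. We rescale by
$$
\om=\om_\tau+S_\tau v,\quad y=\Lambda_0S_\tau\tilde y,\quad x'+t\om_\tau=\Lambda_0S_\tau\tilde x',\quad t=\Lambda_0\tilde t,
$$
and drop the tildes. Both $\I(\tau)$ and $\|h_\tau\|_1$ change by the same Jacobian. The cap $\tau$ becomes a piece of unit size of the quadric $\mathfrak q(v,1)=0$, where
$$
\mathfrak q(v,t):=v_1^2+\dots+v_k^2+s^2v_{k+1}^2+2v_{k+1}t .
$$
This form has bounded coefficients and determinant $-1$. Now
$$
F_\theta(x',t)=\int h_\theta(x'+tv)\,d\mu_\theta(v),
$$
where $\mu_\theta$ is a probability measure of density $O(\ell^k)$ on a cap $\theta$ of diameter $O(1/\ell)$. The unit ball in $y$ corresponds to $P_{\om_\tau}(L_0\ell,L_0\ell^2)$. The next two lemmas are proved in these coordinates.

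\subsection{A single cap}

\begin{lemma}\label{base}
We have $\I(\theta)\lea D_0^{q-1}\|h_\theta\|_1$.
\end{lemma}

\begin{proof}
Rescale with $\tau=\theta$. By \eqref{hdens} with $\ell=1$, the averages of $h_\theta$ over balls of radius $\varrho\in[1/L_0,1]$ are $\lea D_0\varrho^{-k}$. Also $h_\theta\lea D_0L_0^k$. Hence
$$
\int_{|\zeta|\le1/\varrho}|\hat h_\theta|^2\lea D_0\varrho^{-k}\|h_\theta\|_1,\qquad\int|\hat h_\theta|^2\lea D_0L_0^k\|h_\theta\|_1 .
$$
We majorize $\mu_\theta$ by a smooth measure on the quadric, whose Fourier transform is $O((1+|\zeta|)^{-k/2})$. Summing over dyadic $\varrho$, we get
$$
\|F_\theta(\cdot,t)\|_2^2\lesssim(1+|t|^{-k})\int\frac{|\hat h_\theta(\zeta)|^2}{(1+|\zeta|)^{k}}\,d\zeta\lea(1+|t|^{-k})D_0\|h_\theta\|_1 .
$$
Since $(1+|t|^{-k})w$ is integrable and $\|F_\theta(\cdot,t)\|_1=\|h_\theta\|_1$, H\"older's inequality finishes the proof.
\end{proof}

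\subsection{Passing to smaller caps}
Fix a large integer $H$, and let $\ell_0$ be the largest power of $H$ not exceeding $\max\{1,c_0K\}$. Group the caps $\theta$ into nested cubes of sides $\ell R^{-1/2}$, for $\ell=1,H,\dots,\ell_0$.

\begin{lemma}\label{step}
Let $\tau$ be such a cube with $\ell>1$, and let $\tau'$ run through its $H^k$ children. Then, with $C$ independent of $H$,
$$
\I(\tau)\le CH^{j(q-1)}\sum_{\tau'}\I(\tau')+C_{H,\eps}R^\eps\big(\ell^{k-1-j}D(\ell)\big)^{q-1}\|h_\tau\|_1 .
$$
\end{lemma}

\begin{proof}
Here $K>1$, so $L_0=L$. By \eqref{hdens} with $b=L\ell$, the rescaled $h_\tau$ has mass $\lea D(\ell)$ in each unit ball.

We claim that only $O(H^j)$ children come within $O(1/H)$ of a given affine $(j+1)$-plane $V\subset\R^{k+1}$. It suffices to show that, inside a ball of $V$ of radius $O(1)$ near the origin, the set $|\mathfrak q(v,1)|\lesssim1/H$ has measure $O(1/H)$. If $V$ contains a direction close to the $v_{k+1}$-axis, this holds because the derivative in that direction is $\gtrsim1$. Otherwise $\mathfrak q(\cdot,1)$ is uniformly convex on $V$. In polar coordinates about its minimum point in the ball, its radial derivative at radius $\varrho$ is then $\gtrsim\varrho\gtrsim\varrho^j$, as $j\ge1$. This proves the claim.

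{\it The case $k=2$.} Here $j=1$, and we separate high and low frequencies, in the spirit of \cite{GWZ}. At the spatial frequency $\zeta$, the temporal frequencies of $\chi(t)F_{\tau'}(x',t)$ lie within distance $1$ of $\{\zeta\cdot v:v\in\tau'\}$. If $|\zeta|\ge H$, these sets overlap $O(H)$ times, by the claim. By Plancherel's theorem, such $\zeta$ contribute at most $CH\sum_{\tau'}\I(\tau')$. Next, $F_\tau(\cdot,t)$ has total mass $\|h_\tau\|_1$, and mass $\lea(1+|t|)^3D(\ell)$ in each unit ball. So the region $|\zeta|\le H$ contributes $\lea_HD(\ell)\|h_\tau\|_1$.

{\it The case $k\ge3$.} At a given point, call $\tau'$ significant if $F_{\tau'}\ge\frac12H^{-k}F_\tau$. These children carry at least half of $F_\tau$. Choose $m=j+3$ of them successively, each with center as far as possible from the affine span of the previous centers. If the last distance is at most a large constant times $1/H$, the claim shows that only $O(H^j)$ children are significant. Otherwise the chosen $\tau_1,\dots,\tau_m$ are {\it transversal}, meaning that $|(v^1,1)\wedge\dots\wedge(v^m,1)|\ge c_H$ for all $v^i\in\tau_i$. Hence, pointwise,
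\begin{equation}\label{BG}
F_\tau^q\le CH^{j(q-1)}\sum_{\tau'}F_{\tau'}^q+C_H\sum_{\text{transversal}}\ \prod_{i=1}^mF_{\tau_i}^{1/(m-1)} .
\end{equation}

Fix a transversal tuple and a cube $\Box\subset\R^{k+1}\times[1,2]$ of side $1/\ell$. Let $\Sigma^\eta_{y,\theta}$ be the set of $(x',t)$ such that $(y-x')/t$ is within distance $\eta$ of $\theta$. By the continuity of $h_\theta$,
$$
F_\theta\lesssim\liminf_{\eta\to0}\ \ell^k\eta^{-1}\int h_\theta(y)\,\one_{\Sigma^\eta_{y,\theta}}\,dy\qquad\text{on }\Box .
$$
On $\Box\cap\Sigma^\eta_{y,\theta}$ the function $\mathfrak q(y-x',t)$ is $O(\eta)$. Its gradient is the image of $(y-x',t)$ under a fixed, uniformly invertible linear map. By transversality and the implicit function theorem, for $\theta_i\subset\tau_i$ and small $\eta$ we have
$$
\Big|\Box\cap\bigcap_{i=1}^m\Sigma^\eta_{y_i,\theta_i}\Big|\le C_H\,\eta^m\ell^{m-d}.
$$
If $\Sigma^\eta_{y,\theta}$ meets $\Box$, then $\Box$ lies in the tube $\mathcal T_{y,\theta}$ of radius $C/\ell$ about the line $x'=y-tv_\theta$, where $v_\theta$ is the center of $\theta$. So Fatou's lemma gives
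$$
\frac1{|\Box|}\int_\Box\prod_iF_{\tau_i}\le C_H\inf_\Box\ \prod_i\Big(\ell^{k+1}\sum_{\theta\subset\tau_i}\int h_\theta(y)\,\one_{\mathcal T_{y,\theta}}\,dy\Big).
$$
Apply Jensen's inequality, sum over the cubes $\Box$ in a unit cube, and use \eqref{MK}. The integral of $\prod_iF_{\tau_i}^{1/(m-1)}$ over this unit cube is then at most $C_H\ell^{(k+1)q-d}\mathfrak m^q$. Here $\mathfrak m\lea D(\ell)$ is the mass of $h_\tau$ within distance $O(1)$ of the projection of the cube. These masses sum to $O(\|h_\tau\|_1)$, and $(k+1)q-d=(k-1-j)(q-1)$. The lemma now follows from \eqref{BG}.
\end{proof}

\subsection{Conclusion}
Let $\tau$ have side $\ell_0R^{-1/2}$. We iterate Lemma \ref{step} down to the caps $\theta$ and apply Lemma \ref{base}. The accumulated constant $C^{\log R/\log H}$ is at most $R^\eps$ if $H$ is large. We obtain $\I(\tau)\lea M_1^{q-1}\|h_\tau\|_1$, where
$$
M_1:=\begin{cases}D_0,&K\le1,\\ K^j\max_{1\le\ell\le K}\ell^{k-1-2j}D(\ell),&K\ge1.\end{cases}
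$$
The exponent $k-1-2j$ is $0$ for odd $d$ and $-1$ for even $d$. Since $D(\ell)$ is nondecreasing and $D(\ell)/\ell$ is nonincreasing, $M_1=M/L_0^k$ in every case.

These caps $\tau$ have side $\sim_H1/L_0$, and $F_\tau(\cdot,t)$ is supported within $O(R)$ of $-t\tau$. For $\Lambda_0\le t\le2\Lambda_0$ these supports overlap $O_H(1)$ times. Summing over $\tau$, and using H\"older's inequality with \eqref{mass}, we find $t_0\in[\Lambda_0,2\Lambda_0]$ such that
$$
\int F(x',t_0)^r\,dx'\lea M_1^{r-1}\|h\|_1 .
$$
Now apply \eqref{major} and Lemma \ref{nik} with $S=4\Lambda_0\le4R^{3/2}$. Since $k(r-1)=1$,
$$
\int G^r\lea L_0R\,M_1^{r-1}\|h\|_1\sim M^{r-1}\sum_\theta\|G_\theta\|_1 .
$$
This proves Proposition \ref{kakeya}, and with it Theorem \ref{main}(i).\qed

\section{Examples: the proof of Theorem \ref{main}(ii)}

Put $\sigma:=|\xi'|-\xi_d$. Fix an admissible amplitude $a_R=\chi_0(R\sigma)\chi_1(\xi_d)$ which equals $1$ where $|R\sigma|\le1/4$ and $|\xi_d-1|\le1/4$. We bound $\|T\|_{p'}$ from below.

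For a test function $g$, let $\tilde g$ have Fourier transform $a_R\hat g$. If $l$ is a linear form and $l_0\in\R$, Plancherel's theorem gives
\begin{equation}\label{moment}
\|(l-l_0)Tg\|_2\le\sup_{\operatorname{supp}(a_R\hat g)}|l(\nabla\Phi)-l_0|\ \|\tilde g\|_2+\|l\tilde g\|_2 .
\end{equation}
With Chebyshev's inequality, this locates a set $E$ which carries half of the integral of $|Tg|^2$. For such a set,
\begin{equation}\label{half}
\int_E|Tg|^{p'}\gtrsim\|\tilde g\|_2^2\,\|Tg\|_{L^\infty(E)}^{p'-2}.
\end{equation}

\subsection{A radial phase}
Let $\Phi=C_0\Lambda|\xi'|+\rho_1^{-2}\sigma^2/|\xi'|$, where $C_0$ is a large constant. Then $\Phi\in\mathcal P(\rho_1,\rho_2,0)$. Indeed, if $\phi_0(\xi')$ is smooth and $1$-homogeneous, then its derivatives in \eqref{class} with $\alpha_2\le1$ vanish, so $\Lambda\phi_0\in\mathcal P(\rho_1,\rho_2,0)$. For the second term, the derivatives with odd $\alpha_2$ vanish, and $\partial_e^2$ gives $O(AR)=O(\Lambda)$. The remaining ones are $O(\rho_1^{-2})$ and have $\alpha_1+\alpha_2/2\ge2$, which suffices as $\rho_2^2\le\rho_1$.

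Let $\chi$ be a bump function supported near $0$, and let $\psi_s$ be a bump function on a cap of radius $s$ about $\om_0$. We test on
\begin{align*}
\hat g_1&=\psi_{R^{-1/2}}(\om)\,\chi(|\xi'|-1)\,\chi(R\sigma),\\
\hat g_2&=\psi_{1/10}(\om)\,\chi(|\xi'|-1)\,\chi(R(\xi_d-1)).
\end{align*}
By \eqref{moment} with $l=x'\cdot\om_0$ and $l_0=C_0\Lambda$, we may take $E=\{|x'|\ge\Lambda\}$ for both. For fixed $|\xi'|$, the integral defining $Tg_i$ factors into an integral in $\om$ and one in $\sigma$. On $E$ the first is $O(\Lambda^{-k/2})$ by stationary phase. The second is $O(\rho_1)$ by van der Corput's lemma. For $g_2$, only an interval of values $|\xi'|$ of length $O(1/R)$ contributes. With $V:=R^{-1-k/2}$ we thus have, on $E$,
\begin{align*}
|Tg_1|&\lesssim V/N,&\|\tilde g_1\|_2^2&\sim V,&\|g_1\|_{p'}^{p'}&\lesssim V^{p'-1},\\
|Tg_2|&\lesssim V/(NR),&\|\tilde g_2\|_2^2&\sim R^{-2},&\|g_2\|_{p'}^{p'}&\lesssim R^{1-p'}.
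\end{align*}
By \eqref{half},
\begin{equation}\label{radial}
\|T\|_p\gtrsim N^{1-\frac2p}+R^{-\frac1p}(R^{k/2}N)^{1-\frac2p}.
\end{equation}
It remains to obtain the term $M^{1/2-1/p}$ when $M\gg N^2$. For this we separate many wave packets.

\begin{lemma}\label{separate}
Let $\hat g$ be a bump function on a box centered at $0$, normalized by $\|g\|_\infty=1$. Let $g_1,\dots,g_J$ be modulations of $g$, with $a_R=1$ on their Fourier supports. Suppose that $\|Tg_i\|_\infty\lesssim S^{-1/2}$, and that there are boundedly overlapping sets $E_i$ such that $E_i$ carries half of the integral of $|Tg_i|^2$. Then $\|T\|_p\gtrsim(JS)^{1/2-1/p}$.
\end{lemma}

\begin{proof}
By \eqref{half} and the $\ell^2$-valued extension of $T$,
$$
JS^{1-p'/2}\|g\|_2^2\lesssim\int\Big(\sum_i|Tg_i|^2\Big)^{p'/2}\lesssim\|T\|_{p}^{p'}J^{p'/2}\|g\|_{p'}^{p'} .
$$
Finally, $\|g\|_{p'}^{p'}\sim\|g\|_2^2$.
\end{proof}

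\subsection{The mixed derivative in $\R^3$}
Let $d=3$. We may assume $\beta/R\ge N^2$. As $\beta\le R^{3/2}N$, this gives $R\le\beta\le R^2$. Take
$$
\Phi=\beta\,(4|\xi'|-3\xi_3)\sin2\varphi,\qquad\om=(\cos\varphi,\sin\varphi).
$$
All derivatives of $\Phi$ are $O(\beta)$, and $\beta\le(\rho_1\rho_2)^{-1}\le\rho_2^{-3}$. The pure $n$-derivatives of order at least two vanish, and
$$
\partial_e^2\Phi=-12\beta\sigma|\xi'|^{-2}\sin2\varphi=O(\beta/R)=O(\Lambda).
$$
So $\Phi\in\mathcal P(\rho_1,\rho_2,\beta)$.

Let the $\hat g_i$ be supported in cubes of side $c_0/R$ about $(\cos\varphi_i,\sin\varphi_i,1)$, where $\varphi_i$ runs through $(R/\beta)\Z\cap[0,1/2]$. On such a cube $\partial_3\Phi=-3\beta\sin2\varphi_i+O(R)$. By \eqref{moment} we may take $E_i=\{|t+3\beta\sin2\varphi_i|\le CR\}$. Lemma \ref{separate}, with $J\sim\beta/R$ and $S=1$, gives $\|T\|_p\gtrsim(\beta/R)^{1/2-1/p}$. This settles $d=3$, and also Example (a) of the introduction.

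\subsection{Compression for $d\ge4$}
If $K<1$, we redefine $j:=0$ in this subsection. Write
$$
\xi'=(\xi^{(0)},\xi^{(1)},\xi^{(2)},\xi_{k+1})\in\R^{k-2j}\times\R^j\times\R^j\times\R,
$$
split $x'$ and $\om$ likewise, and put $v^{(\nu)}:=\xi^{(\nu)}/\xi_{k+1}$. We take
$$
\Phi=C_0\Lambda\phi_0+\Psi,\qquad\phi_0:=\frac{\xi^{(1)}\cdot\xi^{(2)}+|\xi^{(0)}|^2/2}{\xi_{k+1}},
$$
with one of the following choices.
\begin{itemize}
\item[(A)] $K\ge1$, $D_*:=A$ and $\Psi=AR\sigma+AR^2\sigma^2/|\xi'|$.
\item[(B)] $K\ge1$, $d$ is even, $D_*:=B\ge A$ and $\Psi=D_*R\sigma\,(1+\sin(R^{1/2}v^{(2)}_1))$.
\item[(C)] $K<1$ or $d$ is odd, $D_*:=\min\{BK,L\}\ge A$ and $\Psi=D_*R\sigma\,(1+\sin(Lv^{(0)}_1))$.
\end{itemize}
The non-radial terms are multiplied by a fixed angular cutoff which equals $1$ near $\om=(0,\dots,0,1)$. In view of \eqref{radial} and the definition of $M$, it suffices to apply Lemma \ref{separate} in each case with
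\begin{equation}\label{JS}
JS\sim D_*L^kK^j .
\end{equation}

We always have $1\le D_*\le L$ and $D_*L\le R$. The latter is clear if $K\ge1$. If $K<1$, it follows from $B^2\le AL\le D_*L=BR^{1/2}$, which forces $B\le R^{1/2}$.

\smallskip
{\it Membership in the class.} In case (A), $\Phi\in\mathcal P(\rho_1,\rho_2,0)$ by the computations for the radial phase. Put $\mu:=1,R^{1/2},L$ in cases (A), (B), (C), respectively. In (B) and (C) we have $D_*R\mu\le\beta$ and $D_*\mu^2\le\Lambda$. Since $|\sigma|\lesssim1/R$ and $\partial_e\sigma=0$,
\begin{align*}
|\partial_e^{\alpha_2}\Psi|&\lesssim D_*\mu^{\alpha_2}+D_*R\mu^{\alpha_2-2}\lesssim\rho_2^{-\alpha_2}&&(\alpha_2\ge2),\\
|\partial_n^{\alpha_1}\partial_e^{\alpha_2}\Psi|&\lesssim D_*R\mu^{\alpha_2}\le\beta\rho_2^{1-\alpha_2}&&(\alpha_1,\alpha_2\ge1).
\end{align*}
The pure $n$-derivatives of order at least two vanish. So $\Phi\in\mathcal P(\rho_1,\rho_2,\beta)$.

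\smallskip
{\it The wave packets.} Let $\hat g$ live on a box of side $c_0R^{-1/2}$ in the variables $\xi^{(2)}$, and of side $c_0/R$ in all others. We center copies of it at the points $(\om_i,1)$ near $(0,\dots,0,1,1)$ whose coordinates $v_i$ satisfy $|v_i|\le c_0$ and
$$
v_i^{(2)}=0,\qquad v_i^{(1)}\in\frac{D_*R^{1/2}}\Lambda\,\Z^j,\qquad v_i^{(0)}\in\frac{2\pi}L\,\Z^{k-2j}.
$$
In case (C) we also allow the first entry of $v_i^{(0)}$ to be shifted by $\nu/(D_*L)$, for integers $0\le\nu\le c_0D_*$. As $\Lambda R^{-1/2}=L^2K$, we have
$$
J\sim D_*^{-j}L^kK^j\ \text{ in (A), (B)},\qquad J\sim D_*^{1-j}L^kK^j\ \text{ in (C)}.
$$

\smallskip
{\it Separation.} Regard $\Psi$ as a function of $(\xi',\sigma)$. The point $(x',t)=\nabla\Phi(\xi)$ satisfies $t=-\partial_\sigma\Psi$ and $x'+t\om=C_0\Lambda\nabla\phi_0+O(D_*\mu)$. On the support of $\hat g_i$, the quantities $v^{(0)},v^{(1)},\om^{(0)}$ vary by $O(1/R)$, and $|\om^{(2)}|\lesssim R^{-1/2}$. By \eqref{moment} we may therefore define $E_i$ by
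\begin{gather*}
|t|\lesssim D_*R,\qquad|x^{(2)}-C_0\Lambda v_i^{(1)}|\lesssim D_*R^{1/2},\\
|x^{(0)}+t\om_i^{(0)}-C_0\Lambda v_i^{(0)}|\lesssim R,
\end{gather*}
together with, in case (C),
$$
\big|t+D_*R\,\big(1+\sin(Lv^{(0)}_{i,1})\big)\big|\lesssim R .
$$
The constant in the first inequality does not depend on $C_0$, so we can choose $C_0$ such that it implies $|t|\ll C_0\Lambda$. Given $x$, the second inequality determines $v_i^{(1)}$ up to $O(1)$ choices. The third then determines $v_i^{(0)}$ up to $O(1/L)$, and in case (C) the fourth determines $\nu$ up to $O(1)$. So the $E_i$ have bounded overlap.

\smallskip
{\it Dispersion.} Substitute $\xi^{(2)}=R^{-1/2}y$ and $\xi_d=1+z/R$, and fix the other variables. Then $\phi_0$ is affine in $(y,z)$. Up to an error which is $O(c_0)$ with all its derivatives, $R\sigma$ equals $\varsigma:=|y|^2/2-z$. In the same sense, $\Psi/D_*$ equals
$$
\varsigma+\varsigma^2\ \text{ in (A)},\qquad\varsigma\,(1+\sin y_1)\ \text{ in (B)},\qquad\varsigma\ \text{ in (C)}.
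$$
At the origin the first two functions have nondegenerate Hessians in $(y,z)$, and the third has a nondegenerate Hessian in $y$. For small $c_0$, stationary phase shows that we may take $S=D_*^{j+1}$ in (A) and (B), and $S=D_*^j$ in (C). This gives \eqref{JS} and completes the proof of Theorem \ref{main}.\qed

\begin{remark}
If $A=1$ in case (A), we may omit $\Psi$ and the term $t\om_i^{(0)}$, and take $C_0=S=1$. Thus the fixed smooth phase $\phi_0$, for which $\beta=0$, satisfies
$$
\|T\|_p\gtrsim N^{1-\frac2p}\,(R^{3/2}/\lambda)^{\lfloor k/2\rfloor(\frac12-\frac1p)}
$$
when $\Phi=\lambda\phi_0$ and $R\le\lambda\le R^{3/2}$, where $N=(\lambda/R)^{k/2}$. This contains Example (b), and it contradicts \eqref{old} in every dimension $d\ge4$.
\end{remark}

\end{document}
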